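\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\tr}{\mathsf{T}}

\title{Undecidability of cellularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

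\begin{abstract}
We show that, for every finite system of polynomial equations, there is a symmetric algebra which is cellular over a given field or integral domain precisely when the system has a solution there. Recognizing cellular algebras is therefore equivalent to Hilbert's tenth problem. It is undecidable over $\ZZ$, over $\ZZ[q^{\pm1}]$ and over $\QQ(q)$, and it is NP-hard over every field. The same holds for specializations of split semisimple algebras and, over fields, for the property of being the endomorphism algebra of a tilting object in a highest weight category with duality. As applications, no algorithm decides whether the integral monoid ring of a finite monoid is cellular, and no condition that is insensitive to field extension characterizes cellularity, even for split symmetric algebras.
\end{abstract}

\maketitle

\section{Introduction}

A cellular algebra, as defined by Graham and Lehrer \cite{GL}, has a basis which multiplies like a system of matrix units up to lower terms, and an anti-involution which transposes this basis. Hecke algebras of type $A$, Brauer algebras and Temperley--Lieb algebras are the standard examples. Such a basis reduces the construction of the simple modules to linear algebra. Finding one can be a substantial problem, as Geck's theorem on Hecke algebras of finite type \cite{Geck} illustrates.

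Andersen, Stroppel and Tubbenhauer \cite{AST} traced many of the known bases to tilting modules for quantum groups. Bellamy and Thiel \cite{BT} then proved that the endomorphism algebra of any tilting object is cellular, provided that the ambient highest weight category has what they call a standard duality. They point out that cellularity still lacks a categorical characterization, and they ask whether every split cellular algebra arises from a tilting object.

Behind this lies the problem of recognizing a cellular algebra when no basis is given. For the closely related quasi-hereditary algebras there is no such problem. One checks a homological condition for each of the finitely many orderings of the simple modules, and for a split algebra the outcome is unchanged by field extension. For cellular algebras, partial criteria are known. The simple modules must be self-dual, and the Cartan matrix must have the form $D^\tr D$ for a non-negative integer matrix $D$ \cite{GL}. Koenig and Xi \cite{KX} describe cellular algebras as iterated inflations. Ariki, Kase, Miyamoto and Wada \cite{AKMW} classify the self-injective cellular algebras of polynomial growth. East \cite{East} and Wilcox \cite{Wilcox} give sufficient conditions for semigroup algebras.

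The purpose of this paper is to show that these criteria cannot be completed to an effective one, because cellularity encodes the solvability of arbitrary polynomial equations. Our main result is the following (see Theorems \ref{thm:main} and \ref{thm:tilting} and Proposition \ref{prop:smooth} for the precise versions).

\begin{thm*}
Let $X$ be a finite system of polynomial equations with coefficients in an integral domain $R$. One can construct $R$-algebras $A$ and $\hA$, free of finite rank, with the following properties.
\begin{enumerate}
\item The algebra $\hA$ is symmetric. The algebra $A$ is the specialization at $t=0$ of an $R[t]$-algebra, free as a module, which becomes a product of matrix algebras when $t$ is inverted.
\item For every homomorphism from $R$ to an integral domain $S$,
\[
X \text{ has a solution in } S \iff A_S \text{ is cellular} \iff \hA_S \text{ is cellular.}
\]
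\item If $S$ is a field, these conditions hold if and only if $A_S$ is the endomorphism algebra of a tilting object in a highest weight category with a standard duality.
\end{enumerate}
\end{thm*}

Here ``cellular'' may be read with respect to a given anti-involution or with respect to some anti-involution. Over a field it may also be replaced by ``Morita equivalent to a cellular algebra''. We make the following observations, which are justified in Section \ref{sec:applications}.

\begin{enumerate}
\item Cellularity is undecidable over $\ZZ$, $\ZZ[q^{\pm1}]$, $\CC[q]$, $\QQ(q)$ and $\FF_p(q)$. By the recent preprint \cite{OpenAI} on Hilbert's tenth problem, it is also undecidable over $\QQ$.
\item Over every field, including $\CC$, the problem is NP-hard. So, unless $\mathrm{NP}=\mathrm{coNP}$, there is no complete list of obstructions to cellularity that can be verified in polynomial time.
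\item No algorithm decides from the multiplication table of a finite monoid whether its integral monoid ring is cellular.
\item There is a split symmetric algebra over $\RR$ which is not cellular but becomes cellular over $\CC$. Hence no condition on invariants such as the Cartan matrix or the dimensions of Ext-groups between simple modules is equivalent to cellularity.
\item A characterization by tilting objects, as proposed in \cite{BT}, is compatible with all of this, since it asks for the existence of an auxiliary category. Part (3) of the theorem shows that this existence problem is again as hard as solving polynomial equations.
\end{enumerate}

A second, independent construction shows that the problem remains hard for generically semisimple algebras. There are orders in split semisimple $\QQ$-algebras which are cellular at every prime but not over $\ZZ$, and among orders cellular at every prime the global question is NP-hard (Theorem \ref{thm:orders}).

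The main difficulty is to control \emph{all} cellular structures on an algebra at once, whatever the anti-involution, the poset and the characteristic. To this end we pass in Section \ref{sec:balanced} to a weaker notion, that of a ``balanced'' algebra, in which the anti-involution no longer appears. We then show that adding many copies of one vertex forces a prescribed module to occur as a cell module. It must therefore occur as a subquotient of a prescribed projective module, and this is a system of bilinear equations. The algebras are constructed in Section \ref{sec:construction}.

The closest results in spirit that we know are Reineke's theorem that every projective variety is a quiver Grassmannian \cite{Reineke} and Shitov's theorem that tensor rank is as hard as solving polynomial equations \cite{Shitov}. We use neither. We do use the inflations of \cite{KX}, Xi's dual extensions \cite{Xi}, and a small case of Deza's theorem on sunflowers \cite{Deza}.

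Our algebras are built for the purpose, and we verify the tilting realization asked for in \cite{BT} only for the algebras $A$. It would be interesting to know whether any of this arithmetic is visible in group theory.

\begin{quest*}
Let a block of a finite group over a finite splitting field become cellular over the algebraic closure. Is it already cellular?
\end{quest*}

\section{Balanced algebras} \label{sec:balanced}

In this section $S$ is an integral domain with field of fractions $F$. Algebras are unital, and are finitely generated and projective as $S$-modules. Undecorated tensor products are taken over the ground ring.

\subsection{Definitions and examples}

\begin{defn}[Graham--Lehrer]
An $S$-algebra $E$ is \emph{cellular} if it has a basis $\{c^\lambda_{ij} \mid \lambda\in\Lambda,\ i,j\in\mathcal I^\lambda\}$, with $\Lambda$ a finite poset, such that $c^\lambda_{ij}\mapsto c^\lambda_{ji}$ defines an anti-involution $*$ of $E$, and such that for all $a\in E$
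\[
a\,c^\lambda_{ij}\equiv\sum_k r^\lambda_a(k,i)\,c^\lambda_{kj} \pmod{E^{<\lambda}}
\]
with coefficients independent of $j$. Here $E^{<\lambda}$ is the span of the $c^\mu_{kl}$ with $\mu<\lambda$.
\end{defn}

\begin{defn}
An $S$-algebra $E$ is \emph{balanced} if it has a chain of ideals $0=J_0\subseteq J_1\subseteq\dots\subseteq J_p=E$ with bimodule isomorphisms
\[
J_\lambda/J_{\lambda-1}\simeq\Delta_\lambda\otimes\Delta'_\lambda ,
\]
where $\Delta_\lambda$ is a left and $\Delta'_\lambda$ a right $E$-module, both finitely generated and projective over $S$, and
\begin{equation}\label{eq:balanced}
\rk e\Delta_\lambda=\rk\Delta'_\lambda e \quad\text{for every idempotent } e\in E .
\end{equation}
\end{defn}

Recall from \cite[\S2.4]{BT} that standard categories include all split highest weight categories with finitely many simple objects and objects of finite length.

\begin{lem}\label{lem:balanced}
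The following algebras are balanced:
\begin{enumerate}
\item every cellular algebra;
\item $eEe$, for any idempotent $e$ of a balanced algebra $E$;
\item $\End_{\mathcal C}(T)$, for any tilting object $T$ of a standard category $\mathcal C$ with a duality exchanging standard and costandard objects.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Refine the order on $\Lambda$ to a total order. The spans of the initial segments form a chain of ideals with layers $\Delta_\lambda\otimes\Delta'_\lambda$. Here $\Delta_\lambda$ is the cell module, and $\Delta'_\lambda$ is the same $S$-module with right action $xa=a^*x$; see \cite[\S2]{GL}. We must show that $e\Delta_\lambda$ and $e^*\Delta_\lambda$ have the same rank. After extending scalars to $F$, it suffices to prove this for a simple module $L$ in place of $\Delta_\lambda$. By \cite[(2.4), (3.4)]{GL}, $L$ has a non-degenerate bilinear form with $\langle ax,y\rangle=\langle x,a^*y\rangle$. This form pairs $eL$ perfectly with $e^*L$.

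(2) Take the chain $eJ_\lambda e$.

(3) By \cite[\S3.3, \S3.4]{BT}, the algebra $\End_{\mathcal C}(T)$ has a chain of ideals with layers $\Hom(\Delta(\lambda),T)\otimes\Hom(T,\nabla(\lambda))$. An idempotent $e$ cuts out a tilting object $eT$, and the two sides of \eqref{eq:balanced} are the dimensions of $\Hom(\Delta(\lambda),eT)$ and $\Hom(eT,\nabla(\lambda))$. They agree because tilting objects are self-dual \cite[\S3.5]{BT}.
\end{proof}

\subsection{Forcing a cell module}

The next lemma is our only tool for proving that an algebra of Section \ref{sec:construction} is not cellular. Its hypotheses involve nothing but the Cartan matrix.

\begin{lem}\label{lem:forcing}
Let $E$ be a balanced $S$-algebra with idempotents $e_0$, $e_1$ and $e_\alpha$ for $\alpha\in\Omega$. Put $c_{ij}=\rk e_iEe_j$. Assume that $|\Omega|\geq8$, that $|\Omega|>c_{00}+c_{11}$, and that
\[
c_{\alpha\alpha}\in\{2,3\},\qquad c_{\alpha\alpha'}=c_{1\alpha}=1 \qquad\text{for all distinct }\alpha,\alpha'\in\Omega .
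\]
Then there are $\alpha\in\Omega$, an invertible $S$-module $L$, and left $e_0Ee_0$-submodules $Y'\subseteq Y''$ of $e_0Ee_1$, both direct summands over $S$, such that
\[
Y''/Y'\simeq e_0Ee_\alpha\otimes L .
\]
\end{lem}

\begin{proof}
Let $d_{\lambda i}=\rk e_i\Delta_\lambda=\rk\Delta'_\lambda e_i$. The module $e_iEe_j$ is filtered by the $e_iJ_\lambda e_j$, with projective layers $e_i\Delta_\lambda\otimes\Delta'_\lambda e_j$. Hence
\[
c_{ij}=\sum_\lambda d_{\lambda i}d_{\lambda j}.
\]
It follows that $d_{\lambda\alpha}\in\{0,1\}$, that the sets $\Sigma_\alpha=\{\lambda\mid d_{\lambda\alpha}=1\}$ have two or three elements, and that any two of them meet in exactly one element.

We claim that all $\Sigma_\alpha$ have an element in common. Any one of them meets at least seven others, so one of its elements, say $\mu$, lies in at least four of the sets. These four sets are disjoint apart from $\mu$. A set $\Sigma_\alpha$ not containing $\mu$ would meet them in four distinct elements, which is impossible.

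The sets $\Sigma_\alpha\setminus\{\mu\}$ are therefore pairwise disjoint. At most $c_{00}+c_{11}$ indices $\lambda$ have $d_{\lambda0}+d_{\lambda1}>0$. So we can choose $\alpha$ with $d_{\lambda0}=d_{\lambda1}=0$ for all $\lambda\in\Sigma_\alpha\setminus\{\mu\}$. For this $\alpha$, only the layer $\mu$ contributes to $e_0Ee_\alpha$ and to $e_1Ee_\alpha$. Thus
\[
e_0Ee_\alpha\simeq e_0\Delta_\mu\otimes\Delta'_\mu e_\alpha \qquad\text{and}\qquad d_{\mu1}=c_{1\alpha}=1 .
\]
Both $\Delta'_\mu e_\alpha$ and $\Delta'_\mu e_1$ are invertible $S$-modules. Take $Y''=e_0J_\mu e_1$, $Y'=e_0J_{\mu-1}e_1$ and $L=(\Delta'_\mu e_\alpha)^{-1}\otimes\Delta'_\mu e_1$.
\end{proof}

\section{From equations to algebras} \label{sec:construction}

Throughout this section, $X$ is a finite system of polynomial equations over an integral domain $R$. We let $S$ denote an integral domain with a homomorphism $R\to S$, and $F$ its field of fractions.

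\subsection{Bilinear equations}

\begin{lem}\label{lem:bilinear}
There are symmetric matrices $\beta_1,\dots,\beta_s\in\Mat_n(R)$ and elements $\varphi_1,\dots,\varphi_s\in R$ such that, for every $S$, the following are equivalent:
\begin{enumerate}
\item $X$ has a solution in $S$;
\item the equations
\begin{equation}\label{eq:bilinear}
w^\tr\beta_k u=\varphi_k\qquad(1\leq k\leq s)
\end{equation}
have a solution $u,w\in S^n$ in which each of $u$ and $w$ has a coordinate equal to $1$;
\item the equations \eqref{eq:bilinear} have a solution $u,w\in F^n$ with $u_iw_j\in S$ for all $i,j$.
\end{enumerate}
Each $\beta_k$ has entries $0$ and $1$, with at most one $1$ in each column. If $R=\ZZ$, we can arrange that $\varphi_k\in\{0,1\}$, and these data can be computed from $X$ in polynomial time.
\end{lem}

\begin{proof}
We first introduce unknowns for all intermediate results, and copy unknowns by adding $0$ to them. In this standard way we may assume that $X$ has unknowns $z_1,\dots,z_d$ and consists of equations
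\[
z_i=a\ \ (a\in R),\qquad z_i+z_j=z_k,\qquad z_iz_j=z_k,
\]
with $i,j,k$ distinct, among which are $z_1=1$ and $z_2=1$. If $R=\ZZ$, binary expansion shows that the constants $0$ and $1$ suffice, and this step takes polynomial time.

Let $n=2(d+1)$. Write $u=(x,y)$ and $w=(x',y')$, where $x,y,x',y'$ have coordinates indexed by $0,\dots,d$. Put $p_{ij}=x_iy'_j+x'_iy_j$. We impose the equations
\begin{gather}
x_ix'_i=0,\quad y_iy'_i=0,\quad x_ix'_j+x_jx'_i=0,\quad y_iy'_j+y_jy'_i=0\qquad(i\neq j), \label{eq:split}\\
p_{00}=1,\qquad p_{i0}+p_{0i}=0\qquad(i\geq1). \label{eq:unit}
\end{gather}
For each equation of $X$ we further impose, according to its type,
\begin{equation}\label{eq:gates}
p_{i0}=a,\qquad p_{i1}+p_{j2}+p_{k0}=0,\qquad p_{ij}+p_{k0}=0 .
\end{equation}
All of these have the form \eqref{eq:bilinear}, with $\beta_k$ as claimed.

If $z$ solves $X$, then $x=(1,z)$, $y'=(1,-z)$, $x'=y=0$ is a solution as in (2). Clearly (2) implies (3). Now assume (3). The equations \eqref{eq:split} say that the product of the linear forms with coefficients $x$ and $x'$ is zero, and likewise for $y$ and $y'$. So $x=0$ or $x'=0$, and $y=0$ or $y'=0$. Since $p_{00}=1$, we may assume, after exchanging $u$ and $w$, that $x'=y=0$. Then $p_{ij}=x_iy'_j=p_{i0}p_{0j}$. Put $z_i=p_{i0}\in S$. By \eqref{eq:unit} we have $p_{ij}=-z_iz_j$ for $i,j\geq1$. The equations \eqref{eq:gates} now give $z_1=z_2=1$, and then all the equations of $X$.
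\end{proof}

\subsection{Basic construction} \label{sec:basic}

Fix data as in Lemma \ref{lem:bilinear}. Let
\[
C=R[b_1,\dots,b_s]/(b_1,\dots,b_s)^2 .
\]
We call a $C$-module \emph{trivial} if all $b_k$ act as zero. Define $C$-modules $V=R^n\oplus R^n$ and $N=R\oplus R$ by
\[
b_k(v,v')=(0,\beta_kv)\qquad\text{and}\qquad b_k(v,v')=(0,\varphi_kv),
\]
respectively. Both carry the unimodular symmetric form $\langle(v,v'),(\tilde v,\tilde v')\rangle=v^\tr\tilde v'+v'^\tr\tilde v$, for which the $b_k$ are self-adjoint.

Let $\Omega$ be a set with $4n^2+4n+2s+10$ elements, and let $I=\{0,1\}\sqcup\Omega$. Put
\[
B=C\times R^{I\setminus\{0\}} .
\]
This is a commutative algebra with orthogonal idempotents $e_i$ for $i\in I$, where $e_0B=C$. We define a $B$-bimodule $M=\bigoplus_{i,j}M_{ij}$, with $M_{ij}=e_iMe_j$, by
\begin{equation}\label{eq:M}
\begin{aligned}
M_{00}&=(N\otimes N)\oplus(V\otimes V)\oplus R^{2n}, & M_{01}&=M_{10}=V\oplus R^2,\\
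M_{11}&=R^{2n+1}, & M_{0\alpha}&=M_{\alpha0}=N,\\
M_{\alpha\alpha'}&=R, & M_{1\alpha}&=M_{\alpha1}=R,
\end{aligned}
\end{equation}
for all $\alpha,\alpha'\in\Omega$. The algebra $C$ acts on $M_{0j}$ from the left and on $M_{i0}$ from the right. On a tensor square these are the actions on the first and on the second factor. The summands $R^{2n}$ and $R^2$ are trivial.

Let $*$ be the involution of $M$ which identifies $M_{ij}$ with $M_{ji}$ for $i\neq j$, flips the two tensor squares, and fixes the remaining diagonal summands. Then $(bm)^*=m^*b$ for $b\in B$ and $m\in M$. Our first algebra is the trivial extension
\[
A=B\oplus M,\qquad M^2=0,
\]
with the anti-involution which is the identity on $B$ and $*$ on $M$.

To define the second algebra, give $M$ the orthogonal sum of the forms on its summands in \eqref{eq:M}. We use product forms on the tensor squares and standard forms on the powers of $R$. The resulting form is symmetric and unimodular, the map $*$ is an isometry, and both actions of $B$ are self-adjoint. Let $B^\vee=\Hom_R(B,R)$, and put
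\[
\hA=B\oplus M\oplus B^\vee .
\]
Here $B$ acts on the three summands in the natural way, $B^\vee$ annihilates $M\oplus B^\vee$ on both sides, and the product of $m,m'\in M$ is the element of $B^\vee$ given by
\[
(mm')(b)=\langle bm,m'^*\rangle .
\]

\begin{lem}
The algebra $\hA$ is associative and symmetric. The map which is $*$ on $M$ and the identity on $B\oplus B^\vee$ is an anti-involution.
\end{lem}

\begin{proof}
Let $a,b\in B$ and $m,m'\in M$. Self-adjointness gives
\begin{gather*}
((am)m')(b)=(mm')(ab)=(m(m'a))(b),\\
((ma)m')(b)=\langle bm,m'^*a\rangle=(m(am'))(b).
\end{gather*}
Products of three elements of $M\oplus B^\vee$ vanish for either bracketing, so $\hA$ is associative. Next, $(m'^*m^*)(b)=\langle bm'^*,m\rangle=(mm')(b)$, which proves the claim about the anti-involution. Finally, let $\tau$ be the linear form which vanishes on $B\oplus M$ and sends $\xi\in B^\vee$ to $\xi(1)$. The form $\tau(xy)$ is the orthogonal sum of the evaluation pairing on $B\oplus B^\vee$ and the form $\langle m,m'^*\rangle$ on $M$. It is symmetric and unimodular.
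\end{proof}

Over a field, $A$ and $\hA$ become basic split algebras with primitive idempotents $e_i$.

\subsection{The universality theorem}

\begin{thm}\label{thm:main}
Let $E$ be either $A_S$ or $\hA_S$. The following are equivalent:
\begin{enumerate}
\item $X$ has a solution in $S$;
\item $E$ is cellular with respect to the anti-involution $*$;
\item $E\simeq eE'e$ for some cellular $S$-algebra $E'$ and some idempotent $e\in E'$;
\item $E$ is balanced.
\end{enumerate}
\end{thm}

In particular, cellularity with respect to any anti-involution implies (3). If $S$ is a field, then so does Morita equivalence to a cellular algebra, because $E$ is basic.

\begin{proof}
We extend all scalars to $S$ and drop the subscript. Write $Y=M_{01}=V\oplus S^2$. Clearly (2) implies (3), and (3) implies (4) by Lemma \ref{lem:balanced}.

Assume (4). From \eqref{eq:M} we read off that $c_{\alpha\alpha}$ is $2$ for $A$ and $3$ for $\hA$, that $c_{\alpha\alpha'}=c_{1\alpha}=1$ for $\alpha\neq\alpha'$, and that
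\[
c_{00}+c_{11}\leq(2s+6+4n^2+2n)+(2n+3)<|\Omega| .
\]
So Lemma \ref{lem:forcing} applies. As $C$-modules, $e_0Ee_1=Y$ and $e_0Ee_\alpha=N$. We obtain $C$-submodules $Y'\subseteq Y''\subseteq Y$, direct summands over $S$, with
\[
Y''/Y'\simeq N\otimes L=L\oplus L ,
\]
where $L$ is invertible. Lift the inclusion of the first summand to an $S$-linear map $\iota\colon L\to Y''$. Extend the projection of $Y''$ onto the second summand to an $S$-linear map $\pi\colon Y\to L$. Then
\[
\pi(b_k\iota(l))=\varphi_k\,l\qquad\text{for all }l\in L .
\]
Regard $L$ as a fractional ideal in $F$. The component of $\iota(l)$ in the first summand $S^n$ of $V$ is $lu$ for some $u\in F^n$. The restriction of $\pi$ to the second summand of $V$ is $v'\mapsto w^\tr v'$ for some $w\in L^n$. Since $u_iL\subseteq S$, we have $u_iw_j\in S$, and the displayed equation says that $w^\tr\beta_ku=\varphi_k$. Lemma \ref{lem:bilinear} now gives (1).

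Assume (1), and let $u,w$ be as in Lemma \ref{lem:bilinear}(2). Consider the $C$-submodules
\[
Y_{n-1}=\{(0,v')\mid w^\tr v'=0\}\ \subseteq\ Y_n=Su\oplus S^n\ \subseteq\ V\ \subseteq\ Y .
\]
By \eqref{eq:bilinear}, the map $(au,v')\mapsto(a,w^\tr v')$ induces an isomorphism of $C$-modules $Y_n/Y_{n-1}\simeq N$. The $C$-modules $Y_{n-1}$ and $Y/Y_n$ are trivial. They are free over $S$, of ranks $n-1$ and $n+1$, because $u$ and $w$ have a coordinate equal to $1$. We can thus refine to a chain
\begin{equation}\label{eq:chain}
0=Y_0\subset Y_1\subset\dots\subset Y_r=Y,\qquad r=2n+1,
\end{equation}
whose quotients $N_j=Y_j/Y_{j-1}$ are trivial and free of rank one for $j\neq n$, while $N_n=N$. The diagonal blocks of $M$ were chosen so that
\begin{equation}\label{eq:diag}
M_{00}\simeq(V\otimes V)\oplus\bigoplus_{j=1}^rN_j\otimes N_j\qquad\text{and}\qquad M_{11}=S^r .
\end{equation}

For $0\leq j\leq r$, let $M^j\subseteq M$ be the sum of:
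\begin{itemize}
\item the summands $N_l\otimes N_l$ of $M_{00}$ with $l\leq j$;
\item the copies of $Y_j$ in $M_{01}$ and $M_{10}$;
\item the first $j$ summands of $M_{11}$;
\item if $j\geq n$, all $M_{il}$ with $i\in\Omega$ or $l\in\Omega$.
\end{itemize}
These are $*$-stable sub-bimodules, with $M/M^r\simeq V\otimes V$ and $M^j/M^{j-1}\simeq\Delta_j\otimes\Delta_j$. Here $\Delta_j$ is the $B$-module $N_j\oplus Se_1$ if $j\neq n$, and $\Delta_n=N\oplus Se_1\oplus\bigoplus_\alpha Se_\alpha$. On each layer, $*$ acts as the flip.

Choose bases of $V$ and of the $e_i\Delta_j$. The resulting product bases of the layers lift to a basis of $M$ on which $*$ acts by transposition. Indeed, every block other than $M_{01}$ and $M_{10}$ is the direct sum of its layers, and we use the same lifts in these two blocks.

We complete this to a basis of $A$ by the elements $b_k$ and $e_i$, each forming a cell by itself. For $\hA$ we add in the same way the dual basis elements $e_i^\vee$ and $b_k^\vee$. Order the cells, from the lowest upwards, as follows:
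\[
e_i^\vee,\qquad b_k^\vee,\qquad\Delta_1\otimes\Delta_1,\ \dots,\ \Delta_r\otimes\Delta_r,\qquad V\otimes V,\qquad b_k,\qquad e_i .
\]
Left multiplication by $M\oplus B^\vee$ takes every cell into the span of lower cells. The algebra $B$ acts on each layer through its first tensor factor. So this is a cellular basis, and (2) holds.
\end{proof}

The poset and the cell modules in this proof do not depend on the solution. The problem is therefore no easier if they are supplied in advance along with the anti-involution.

\begin{rem}
For $A$ alone one can take $\Omega=\{\alpha\}$, so that three simple modules suffice. Only the use of Lemma \ref{lem:forcing} needs to be modified. The set $\Sigma_\alpha$ in its proof has two elements. One of them, say $\lambda$, indexes the layer in which $e_\alpha$ has non-zero image. Over $F$, write this image as $x\otimes x'$. Let $j\neq\alpha$, $y\in e_j\Delta_\lambda$ and $y'\in\Delta'_\lambda e_j$. Lift $y\otimes x'$ to $a\in e_jAe_\alpha$ and $x\otimes y'$ to $a'\in e_\alpha Ae_j$. From $ae_\alpha=a$ we get $ax=y$, so $aa'$ lifts $y\otimes y'$. But $aa'\in M^2=0$. Hence $d_{\lambda0}=d_{\lambda1}=0$, and the proof of the lemma goes through with $\mu$ the other element of $\Sigma_\alpha$.
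\end{rem}

\subsection{Deformation to a semisimple algebra}

Most cellular algebras met in practice are specializations of generically semisimple algebras. The algebra $A$ shares this property, whether or not $X$ has a solution.

\begin{prop}\label{prop:smooth}
There is an $R[t]$-algebra $\mathcal A$ with an anti-involution, free of finite rank, such that $\mathcal A/t\mathcal A\simeq A$ and $\mathcal A[t^{-1}]$ is a product of matrix algebras over $R[t^{\pm1}]$.
\end{prop}

\begin{proof}
Consider the $B$-modules $U_1=N\oplus Re_1\oplus\bigoplus_\alpha Re_\alpha$ and $U_2=V\oplus Re_1$. Their unimodular forms identify $\End_R(U_l)$ with $U_l\otimes U_l$ as a $B$-bimodule, and the adjoint map with the flip. Put $\mathcal E_l=\End_R(U_l)[t]$.

The blocks $e_0\mathcal E_1e_1$ and $e_1\mathcal E_1e_0$ are copies of $N[t]=R[t]\oplus R[t]$. Let $\mathcal E'_1\subseteq\mathcal E_1$ be obtained by replacing both with $N'=tR[t]\oplus R[t]$. Since $b_kN'\subseteq tN'$, this is a $B$-sub-bimodule, and $N'/tN'$ is a trivial $C$-module of rank two. Note that $t\mathcal E_1\subseteq\mathcal E'_1$.

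Let $Z\subset A$ consist of the $e_i$, the $b_k$, the standard basis of $R^{2n}\subseteq M_{00}$, and $2n-1$ of the standard basis vectors of $M_{11}$. We call the elements of the last two kinds loops. Inside
\[
\mathcal E=\mathcal E_1[t^{-1}]\times\mathcal E_2[t^{-1}]\times R[t^{\pm1}]^Z ,
\]
with $\delta_z$ the standard idempotents of the last factor, define
\[
\tilde e_i=\Bigl(e_i,e_i,\sum_{z\in Z\cap e_iAe_i}\delta_z\Bigr),\qquad\tilde b_k=(b_k,b_k,t^3\delta_{b_k}),\qquad\tilde z=(0,0,t\delta_z)\ \text{ for a loop }z .
\]
Let $\mathcal A$ be the $R[t]$-span of these elements and of $\mathcal M=t^2\mathcal E'_1\times t^2\mathcal E_2$. The projections of the displayed elements form a basis of $R[t^{\pm1}]^Z$. So $\mathcal A$ is free and $\mathcal A[t^{-1}]=\mathcal E$.

The $\tilde e_i$ are orthogonal idempotents with sum $1$, and the $\tilde e_i$ and $\tilde b_k$ act on $\mathcal M$ as $e_i$ and $b_k$ do. Furthermore,
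\[
\mathcal M^2\subseteq t\mathcal M,\qquad\tilde z^2=t\tilde z,\qquad\tilde b_k^2=t^3\tilde b_k-t\,(t^2b_k,t^2b_k,0)\in t\mathcal A .
\]
All other products among the $\tilde b_k$, the $\tilde z$ and $\mathcal M$ are zero. Thus $\mathcal A$ is a subalgebra, and $\mathcal A/t\mathcal A$ is the trivial extension of $B$ by the direct sum of $\mathcal M/t\mathcal M$ and the loops. Comparing blocks with \eqref{eq:M} shows that this bimodule is $M$. The anti-involution is the adjoint map on the first two factors of $\mathcal E$ and the identity on the third.
\end{proof}

\subsection{Tilting objects}

We now work over a field $K$. A duality $\DD$ on a highest weight category comes with an isomorphism $\xi\colon\mathrm{id}\to\DD^2$. Following \cite[\S3.5]{BT}, it is \emph{standard} if it exchanges standard and costandard objects and if every indecomposable tilting object $T$ admits an isomorphism $\Phi\colon\DD(T)\to T$ with $\Phi\circ\DD(\Phi^{-1})\circ\xi_T=\mathrm{id}_T$. The following form of Ringel duality produces standard dualities in every characteristic.

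\begin{lem}\label{lem:ringel}
Let $H$ be a basic split quasi-hereditary $K$-algebra with an anti-involution fixing each member of a complete set of primitive orthogonal idempotents. Let $e$ be a sum of some of these. Then $eHe$ is the endomorphism algebra of a tilting object in a highest weight category with a standard duality.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the category of finitely generated projective right $H$-modules. We model its objects by finite lists of the given idempotents, and its morphisms by matrices over $H$. Transposing matrices and applying the anti-involution defines a contravariant functor $\DD$ with $\DD^2=\mathrm{id}$ which fixes every object. It extends termwise to $\mathcal D=K^b(\mathcal P)$.

By Ringel duality \cite[\S6]{Ringel}, $\mathcal P$ is equivalent to the category of tilting objects of a split highest weight category $\mathcal C$ with finitely many simple objects. Then $\mathcal D\simeq D^b(\mathcal C)$, and we identify $\mathcal C$ with the corresponding heart in $\mathcal D$.

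Let $\mathcal D_{<\lambda}$ be the thick subcategory generated by the indecomposable tilting objects $T(\mu)$ with $\mu<\lambda$. The object $\Delta(\lambda)$ is determined up to isomorphism by two properties: it is left orthogonal to $\mathcal D_{<\lambda}$, and it maps to $T(\lambda)$ with cone in $\mathcal D_{<\lambda}$. The object $\nabla(\lambda)$ is determined by the dual properties. Since $\DD$ fixes every $T(\mu)$, it exchanges $\Delta(\lambda)$ and $\nabla(\lambda)$.

Every simple object of $\mathcal C$ is a quotient of a standard object and a subobject of a costandard object. By looking at the lowest and the highest cohomology, we see that an object $Q$ of $\mathcal D$ lies in $\mathcal C$ if and only if
\[
\Hom(\Delta(\lambda),Q[i])=0=\Hom(Q,\nabla(\lambda)[i])\qquad\text{for all }\lambda\text{ and all }i<0 .
\]
This condition is preserved by $\DD$. So $\DD$ restricts to a duality on $\mathcal C$, which is standard with $\xi$ and $\Phi$ the identity. The tilting object $eH$ has endomorphism algebra $eHe$.
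\end{proof}

We also need the following criterion of Dlab and Ringel \cite[Theorem 1]{DR}. Let $\varepsilon$ be an idempotent of a finite-dimensional algebra $H$. Suppose that $G=\varepsilon H\varepsilon$ and $H/H\varepsilon H$ are quasi-hereditary, that multiplication $H\varepsilon\otimes_G\varepsilon H\to H\varepsilon H$ is bijective, and that $H\varepsilon$ and $\varepsilon H$ are filtered by standard right and left $G$-modules, respectively. Then $H$ is quasi-hereditary.

\begin{thm}\label{thm:tilting}
Let $R\to K$ be a homomorphism to a field. The following are equivalent:
\begin{enumerate}
\item $X$ has a solution in $K$;
\item $A_K$ is the endomorphism algebra of a tilting object in a split highest weight category with finitely many simple objects and a standard duality;
\item $A_K$ is the endomorphism algebra of a tilting object in a standard category with a duality exchanging standard and costandard objects.
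\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{lem:balanced} and Theorem \ref{thm:main}. Assume (1), extend all scalars to $K$, and fix a chain \eqref{eq:chain}. By Lemma \ref{lem:ringel}, it suffices to write $A$ in the form $eHe$. We first factor the bimodule $M$ through a quasi-hereditary algebra.

Let $G_0$ be the quiver algebra with vertex idempotents $\varepsilon_1,\dots,\varepsilon_r$, arrows $\eta_j\in\varepsilon_{j-1}G_0\varepsilon_j$ and $\eta_j^*\in\varepsilon_jG_0\varepsilon_{j-1}$ for $2\leq j\leq r$, and relations $\eta_j\eta_j^*=0$. This is the dual extension of a linear quiver \cite{Xi}. It has the basis
\[
\eta_i^*\cdots\eta_{l+1}^*\,\varepsilon_l\,\eta_{l+1}\cdots\eta_j\qquad(l\leq i,j),
\]
and it is quasi-hereditary, with heredity chain generated by the idempotents $\varepsilon_1+\dots+\varepsilon_l$. Its standard right module $D_l$ has $D_l\varepsilon_j=K$ for $j\geq l$ and $D_l\varepsilon_j=0$ otherwise. The arrows $\eta_j$ with $j>l$ act on it as the identity, and the $\eta_j^*$ act as zero.

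More generally, a chain of vector spaces $Q_1\subseteq\dots\subseteq Q_r$ defines a right $G_0$-module $Q=\bigoplus_jQ_j$, on which the $\eta_j$ act as the inclusions and the $\eta_j^*$ as zero. Such a module is a direct sum of standard modules. Let $Q^*$ denote the left module obtained from $Q$ through the anti-involution exchanging $\eta_j$ and $\eta_j^*$. For two such chains, the defining relations of the tensor product give
\begin{equation}\label{eq:tensor}
Q\otimes_{G_0}Q'^*=\bigoplus_{j=1}^r\,(Q_j/Q_{j-1})\otimes(Q'_j/Q'_{j-1}),\qquad\text{where } Q_0=Q'_0=0 .
\end{equation}

Define a $(B,G_0)$-bimodule $P_0$ by
\[
e_0P_0=\bigoplus_{j=1}^rY_j,\qquad e_1P_0=\varepsilon_rG_0,\qquad e_\alpha P_0=D_n\quad(\alpha\in\Omega).
\]
We compute the blocks of $P_0\otimes_{G_0}P_0^*$. By \eqref{eq:tensor}, the blocks $(0,0)$, $(0,\alpha)$ and $(\alpha,\alpha')$ are $\bigoplus_jN_j\otimes N_j$, $N$ and $K$. The block $(i,1)$ is $e_iP_0\varepsilon_r$, which is $Y$, $K^r$ and $K$ for $i=0$, $i=1$ and $i\in\Omega$. The other blocks follow by symmetry. Now put $G=G_0\times K$ and $P=P_0\oplus V$, where the second factor of $G$ acts on $V$. By \eqref{eq:M} and \eqref{eq:diag},
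\begin{equation}\label{eq:factor}
P\otimes_GP^*\simeq M\qquad\text{as $B$-bimodules.}
\end{equation}

Next we enlarge $B$. Let $B^\sharp$ be the quiver algebra with vertices $I\sqcup\{f_1,\dots,f_s\}$, arrows $a_k\in e_0B^\sharp f_k$ and $a_k^*\in f_kB^\sharp e_0$, and relations $a_k^*a_l=0$ for all $k,l$. It is quasi-hereditary. Indeed, each $f_k$ generates a heredity ideal with basis $f_k,a_k,a_k^*,a_ka_k^*$, and the quotient by all of these is $K^I$. With $e=\sum_{i\in I}e_i$ we have $eB^\sharp e=B$, where $b_k=a_ka_k^*$.

Put $P^\sharp=\Hom_B(eB^\sharp,P)$. This is a $(B^\sharp,G)$-bimodule with $eP^\sharp=P$. The functor $\Hom_B(eB^\sharp,-)$ does not change the summands $e_iP$ with $i\neq0$. It is left exact, so it takes the chain \eqref{eq:chain} to a chain of inclusions. Hence $P^\sharp$ is filtered by standard right $G$-modules.

Finally, let
\[
H=\begin{pmatrix}B^\sharp\oplus(P^\sharp\otimes_GP^{\sharp*})&P^\sharp\\ P^{\sharp*}&G\end{pmatrix}.
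\]
The upper left corner is the trivial extension, acting on $P^\sharp$ and $P^{\sharp*}$ through $B^\sharp$. The product $P^\sharp\times P^{\sharp*}\to P^\sharp\otimes_GP^{\sharp*}$ is the canonical map, and the product $P^{\sharp*}\times P^\sharp\to G$ is zero. All products of three off-diagonal elements vanish, so $H$ is associative. It is basic and split, and the anti-involutions of $B^\sharp$ and $G$ extend to one of $H$ which fixes the vertex idempotents.

Let $\varepsilon$ be the identity of $G$. Then $H\varepsilon=P^\sharp\oplus G$ and $\varepsilon H=P^{\sharp*}\oplus G$ are filtered by standard $G$-modules. By construction, $H\varepsilon\otimes_G\varepsilon H=H\varepsilon H$ and $H/H\varepsilon H=B^\sharp$. So $H$ is quasi-hereditary, and $eHe\simeq A$ by \eqref{eq:factor}.
\end{proof}

\section{Applications and examples} \label{sec:applications}

\subsection{Undecidability and complexity}

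In this subsection $R$ is a ring in which one can compute, and an $R$-algebra is given by its structure constants in a basis.

\begin{cor}\label{cor:h10}
Fix $R\to S$. The following problems are reducible to each other:
\begin{enumerate}
\item to decide whether a system of polynomial equations over $R$ has a solution in $S$;
\item to decide whether an $R$-algebra becomes cellular over $S$.
\end{enumerate}
This remains true if (2) is restricted to symmetric algebras.
\end{cor}

\begin{proof}
The construction of $\hA$ is effective, so Theorem \ref{thm:main} reduces (1) to (2). Conversely, the poset of a cellular basis may be taken to be a chain, and there are only finitely many possibilities for the sizes of the cells. For each of them, the axioms are polynomial equations in the entries of a base change matrix, the entries of its inverse, and the coefficients $r^\lambda_a(k,i)$, where $a$ runs over a basis.
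\end{proof}

Problem (1) is Hilbert's tenth problem for $S$. It is undecidable, and hence so is cellularity, in each of the following cases:
\begin{enumerate}
\item $R=S=\ZZ$, by \cite{Mat}. The case $R=\ZZ$, $S=\ZZ[q^{\pm1}]$ follows by specializing $q$ to $1$.
\item $R=\ZZ[q]$ and $S=\CC[q]$, $\QQ(q)$ or $\RR(q)$, by \cite{Denef}.
\item $R=\FF_p[q]$ and $S=\FF_p(q)$, by \cite{Pheidas,Videla}.
\item $R=\ZZ[q_1,q_2]$ and $S=\CC(q_1,q_2)$, by \cite{KR}.
\item $R=\ZZ$ and $S=\QQ$, by the preprint \cite{OpenAI}. Nothing else in this paper depends on that preprint.
\end{enumerate}
By Theorem \ref{thm:tilting}, over each field in this list it is also undecidable whether an algebra is the endomorphism algebra of a tilting object in a highest weight category with a standard duality.

For $R=\ZZ$ and $S$ algebraically closed, Corollary \ref{cor:h10} shows that cellularity is decidable. It is nevertheless hard.

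\begin{cor}
For every field $K$, it is NP-hard to decide whether a symmetric $\ZZ$-algebra becomes cellular over $K$. If $K$ is finite, the problem is NP-complete.
\end{cor}

\begin{proof}
Encode an instance of 3-SAT by the equations $z_i^2=z_i$ and one cubic equation for each clause. This system has a solution in $K$ if and only if the instance is satisfiable. By Lemma \ref{lem:bilinear} and Section \ref{sec:basic}, the algebra $\hA$ can be computed in polynomial time. Over a finite field, a cellular basis is a certificate that can be checked in polynomial time.
\end{proof}

\begin{cor}
For every system $X$ over $\ZZ$ one can construct a finite monoid $\Pi$ such that, for every integral domain $S$, the monoid algebra $S\Pi$ is cellular if and only if $X$ has a solution in $S$. In particular, no algorithm decides whether the integral monoid ring of a finite monoid is cellular.
\end{cor}

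\begin{proof}
By the last assertions of Lemma \ref{lem:bilinear}, each $b_k$ takes a standard basis vector of $V$ or $N$ to a standard basis vector or to zero. So the evident basis of $A$, together with $0$, is closed under multiplication. Let $\Pi$ be obtained by adjoining an identity to this semigroup. Then $S\Pi\simeq A_S\times S\times S$. This algebra is cellular if $A_S$ is, and it has $A_S$ as a corner. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Dependence on the ground field}

\begin{ex}
Let $X$ be the equation $z^2+1=0$ over $\ZZ$. The split symmetric algebra $\hA_K$ is cellular for $K=\CC$ but not for $K=\RR$. For $K=\FF_p$ it is cellular if and only if $p\not\equiv3\pmod4$. Likewise $A_\CC$ comes from a tilting object in a highest weight category with duality, whereas $A_\RR$ does not.
\end{ex}

\begin{ex}
The polynomial $(z^2+1)(z^2-17)(z^2+17)$ has a root in $\RR$ and in every $\QQ_p$, but none in $\QQ$. It gives a split symmetric $\QQ$-algebra which is cellular over every completion of $\QQ$, but not over $\QQ$.
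\end{ex}

\begin{ex}
Let $R$ be the coordinate ring of an irreducible affine variety over an algebraically closed field. Every constructible subset of this variety is the image of an affine scheme of finite type over $R$. By Theorem \ref{thm:main}, every constructible subset is therefore the locus of cellular fibers in some flat family of symmetric algebras.
\end{ex}

\subsection{Orders in semisimple algebras}

For an order in a split semisimple algebra, a chain of cell ideals is determined by an ordering of the simple factors, so there are only finitely many candidates. We show that choosing among them is still hard. The problem \textsc{Betweenness} is the following. Given a finite set $\Lambda$ and a set of triples $(a,b,c)$ of distinct elements, is there a total order on $\Lambda$ in which $b$ lies between $a$ and $c$ for every triple? This problem is NP-complete \cite{Opatrny}.

\begin{thm}\label{thm:orders}
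From an instance of \textsc{Betweenness} one can construct in polynomial time an order $\Gamma$ in a split semisimple $\QQ$-algebra such that:
\begin{enumerate}
\item $\Gamma$ is cellular over $\ZZ_{(p)}$ for every prime $p$, and hence over every field;
\item $\Gamma$ is cellular over $\ZZ$ if and only if the instance has a solution.
\end{enumerate}
\end{thm}

\begin{proof}
Assign distinct primes $p_\tau$ to the triples $\tau$, using the smallest primes available. For $i\in\Lambda$, let $\nu_i$ be the product of the $p_\tau$ for which $\tau$ contains $i$. Let
\[
\Gamma\subseteq\prod_{i\in\Lambda}\Mat_2(\ZZ)\times\prod_\tau\ZZ^2
\]
consist of the elements $(x^i;y_\tau,z_\tau)$ such that $\nu_i$ divides $x^i_{21}$ for all $i$, and such that for each $\tau=(a,b,c)$
\[
y_\tau\equiv x^a_{11},\qquad x^a_{22}\equiv x^b_{11},\qquad x^b_{22}\equiv x^c_{11},\qquad x^c_{22}\equiv z_\tau\pmod{p_\tau}.
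\]
This is an order. It has an anti-involution which fixes the diagonal entries and exchanges the matrices $E_{12}$ and $\nu_iE_{21}$ in the factor $i$. We picture the five simple factors linked by $\tau$ as a line $y_\tau,a,b,c,z_\tau$.

Let $S$ be $\ZZ$ or $\ZZ_{(p)}$, and call $\tau$ \emph{active} if $p_\tau$ is not a unit of $S$. We claim that $\Gamma_S$ is cellular if and only if the simple factors have a total order which is monotone along every active line. The theorem follows from this. Indeed, the end points of the lines can always be inserted in suitable places, and for $S=\ZZ_{(p)}$ at most one line is active.

A total order on the simple factors defines a chain of ideals, formed by the elements of $\Gamma_S$ supported on an initial segment. Every chain of cell ideals is of this form. To see this, note that over $\QQ$ a layer $\Delta\otimes\Delta'$ is a sum of distinct simple factors, which forces $\Delta$ and $\Delta'$ to be simple, and that the quotients of $\Gamma_S$ by the ideals in the chain are torsion-free.

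Fix a total order and $i\in\Lambda$. Let $\rho$ be the product of the $p_\tau$ over the active lines on which the left neighbor of $i$ comes later than $i$. Define $\sigma$ in the same way using right neighbors. By the Chinese remainder theorem, the layer at $i$ is the lattice
\[
\begin{pmatrix}\rho S&S\\ \nu_iS&\sigma S\end{pmatrix}\subseteq\Mat_2(\QQ).
\]
If it has the form $\Delta\otimes\Delta'$, then it equals $g\Mat_2(S)h$ for some $g,h\in\mathrm{GL}_2(\QQ)$. The polar form of the determinant is then a scalar multiple of a unimodular form on it. In the evident basis the determinant is $\rho\sigma\,x_1x_4-\nu_i\,x_2x_3$, so $\rho\sigma/\nu_i$ must be a unit. This means that on every active line through $i$, exactly one neighbor of $i$ comes later. Thus all active lines are monotone.

Conversely, suppose that they are. After multiplying $\rho$ by a unit we have $\rho\sigma=\nu_i$. Put
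\[
c_{11}=\rho E_{11},\qquad c_{12}=E_{12},\qquad c_{21}=\nu_iE_{21},\qquad c_{22}=\sigma E_{22}.
\]
A matrix $x$ with $x_{21}=\nu_ix'$ acts on these by
\[
x\,c_{1j}=x_{11}c_{1j}+\rho x'c_{2j},\qquad x\,c_{2j}=\sigma x_{12}c_{1j}+x_{22}c_{2j}\qquad(j=1,2).
\]
The elements $c_{12}$ and $c_{21}$ lie in $\Gamma_S$. The elements $c_{11}$ and $c_{22}$ lift to elements of the ideal at $i$ all of whose components are diagonal, and such lifts are fixed by the anti-involution. Together with diagonal lifts of generators of the layers of rank one, they form a cellular basis.
\end{proof}

\begin{ex}
The triples $(1,2,3)$ and $(2,3,1)$ give an order of rank $16$ which is cellular at every prime but not over $\ZZ$.
\end{ex}

\subsection{Remark on dualities and loops}

The proof of Theorem \ref{thm:main} fills up cells with spare loops at the vertices $0$ and $1$, while Lemma \ref{lem:forcing} exploits their absence at the vertices in $\Omega$. We close by noting that, once a duality is given, a shortage of loops is the only obstruction to cellularity.

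\begin{prop}
Let $K$ be a field of characteristic different from $2$. Let $E$ be a basic split $K$-algebra with an anti-involution fixing each member of a complete set of primitive orthogonal idempotents $e_i$. Then the trivial extension of $E$ by $(E/\rad E)^{\oplus p}$ is cellular for all $p\geq3\dim E$.
\end{prop}

\begin{proof}
The added bimodule has a basis of $p$ loops at each vertex. Extend the anti-involution by fixing them. Choose a basis of $E$ adapted to the radical filtration, consisting of the $e_i$, of pairs $x\in e_iEe_j$, $x^*\in e_jEe_i$ with $i\neq j$, and of elements $x\in e_iEe_i$ with $x^*=\pm x$. Each $e_i$, and each $x$ with $x^*=x$, forms a cell by itself. To a pair $x,x^*$ and to an element with $x^*=-x$ we assign, respectively, the cells
\[
\begin{pmatrix}z_i&x\\ x^*&z_j\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}z_i&z''_i+x\\ z''_i-x&z'_i\end{pmatrix},
\]
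where the letters $z$ stand for loops at the indicated vertices that have not been used before. Order the cells so that deeper radical layers come lower, and put the unused loops at the bottom as cells of size one. The radical of the extension takes each cell into the span of lower cells, and each $e_i$ acts on a row of a cell by a single scalar. So this is a cellular basis.
\end{proof}

\end{document}
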